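# An exact Faddeev–Green function on affine algebraic Riemann surfaces and reconstruction without exceptional points

Claude

*Autonomous unpublished manuscript*

**Abstract**

We solve the equation $\bar\partial(\partial+\lambda\,dh)u=\varphi$ on an affine algebraic Riemann surface $V$, for any proper regular function $h$ and every $\lambda\ne0$, without the finite-rank error term of Henkin's formula. For $\varphi\in L^p$, $1<p\le\infty$, our estimate of $u$ has the best possible order in $\lambda$, both at zero and at infinity. On Henkin's plane curves the growth allowed for $u$ is also the least possible. When $h$ has simple poles, we use this Green function to construct Faddeev type functions and finite-dimensional scattering data for every compactly supported complex potential in $L^p$, with no exceptional values of $\lambda\neq0$. The corresponding $\bar\partial$-system in $\lambda$ has exactly $\deg h$ independent solutions of the natural growth, and the scattering data determine the potential.

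## Introduction

The $\bar\partial$-method recovers a conductivity $\sigma$ on a plane domain from boundary measurements by way of special solutions of
$$\bar\partial\partial\psi=q\psi,\tag{0.1}$$
where $q=\bar\partial\partial\sqrt\sigma/\sqrt\sigma$. In the form given to it by R.Novikov [N] and A.Nachman [Na], it rests on three facts. The operator $\bar\partial(\partial+\lambda\,dz)$ has a Green function, due to L.Faddeev [F], which is small for large $\lambda$. For each $\lambda\neq0$ there is exactly one solution $\psi\sim e^{\lambda z}$. Finally, this solution satisfies an equation $\partial\psi/\partial\bar\lambda=b(\lambda)\bar\psi$, from which it can be recovered.

G.Henkin [He], and Henkin and V.Michel [HM], carried this programme over to smooth curves $V\subset\mathbb C^2$ of degree $d$ on which the coordinate $h=z_1$ has $d$ simple poles and only simple ramification. Put
$$L_\lambda=\bar\partial(\partial+\lambda\,dh),\qquad e_\lambda=e^{\lambda h-\bar\lambda\bar h}.$$
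For a bounded form $\varphi$ with compact support, Proposition 4 of [He] gives a bounded solution of
$$L_\lambda u=\varphi+\bar\partial(e_{-\lambda}\omega),\tag{0.2}$$
where $\omega$ is a holomorphic form on the compactification of $V$, depending on $\varphi$ and $\lambda$. The estimate stated there is $\sup|u|\le C\min(|\lambda|^{-1/2},|\lambda|^{-1})\|\varphi\|_\infty$. The last term of (0.2) brings an auxiliary divisor and an exceptional set of parameters into the theory. Whether the scattering data determine $\psi$ and $\sigma$ is left open in [He, §4].

Later work on surfaces recovers $q$ from Cauchy data by varying the phase and using its critical points: see Henkin and Novikov [HN], C.Guillarmou and L.Tzou [GT], and Y.Ma [M]. P.Polyakov [Po] solves $L_\lambda u=\varphi$ exactly on a bordered part of a plane curve, using the bundles $\mathcal O(\ell)$ with $\ell>d-3$. For general potentials, exceptional points occur already on $\mathbb C$ [MPS]. The planar reconstruction procedures of [LNV] and [LV] allow them, and are proved there to be uniquely solvable for generic potentials. Uniqueness from boundary data for all planar $L^p$ potentials, $p>1$, is proved in [CW] and [Fe].

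*Main result*

Let $\tilde V$ be a compact connected Riemann surface of genus $g$. Let $h$ be any meromorphic function on it, with polar divisor $D$ of degree $d\ge1$, and put $V=\tilde V\setminus D$. Denote by $m$ the largest multiplicity of $h$ at a point of $V$. We call an integer $N\ge0$ *nonspecial* if no nonzero holomorphic form on $\tilde V$ vanishes on $ND$. For the curves of [He] one has $m=\min(d,2)$. Their canonical divisor is $(d-3)D$, so the least nonspecial $N$ is $\max(d-2,0)$.

Put $X_r=\{|h|<r\}$. Fix any $r_0\ge1$ such that $X_{r_0}$ contains the critical points of $h$ in $V$, and let $X=X_{5r_0}$. We write $L^p(X)$ for the $(1,1)$-forms of class $L^p$ which vanish outside $X$. Norms refer to a smooth metric on $\tilde V$, and
$$\|u\|_{(N)}=\sup_V\,(1+|h|)^{-N}|u|.$$
With $1/p+1/p'=1$ and $|\lambda|\ge1$, put
$$\rho_{m,p}(\lambda)=\begin{cases}|\lambda|^{-1},&mp'<2,\\ |\lambda|^{-1}\big(\log (2|\lambda|)\big)^{1/p'},&mp'=2,\\ |\lambda|^{-2/(mp')},&mp'>2.\end{cases}$$
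Let $\rho=\rho_{m,p}$ for $|\lambda|\ge1$. For $|\lambda|<1$ let $\rho=1$ if $N\ge1$, and $\rho=\log(2/|\lambda|)$ if $N=0$. Constants $c,C>0$ never depend on $\lambda$ or $\varphi$.

**Theorem 1.** *Let $N$ be nonspecial and $1<p\le\infty$.*

*i) For every $\lambda\ne0$ there is a linear operator $G_\lambda$, independent of $p$, such that for all $\varphi\in L^p(X)$*
$$L_\lambda G_\lambda\varphi=\varphi\ \text{ on }V,\qquad \|G_\lambda\varphi\|_{(N)}\le C\rho(\lambda)\|\varphi\|_p .$$
*If $m\le2$, then also $\sup_X|dG_\lambda\varphi|\le C\|\varphi\|_\infty$.*

*ii) For every $\lambda\neq0$ there is $\varphi\in L^p(X)$ with $\|\varphi\|_p=1$ such that every solution of $L_\lambda u=\varphi$ satisfies $\|u\|_{(N)}\ge c\rho(\lambda)$.*

*iii) Suppose instead that $N$ is special, and that $m=2$. Then there is a smooth $\varphi$ supported in $X$ such that, for $|\lambda|\ge1$, every solution of $L_\lambda u=\varphi$ satisfies $\|u\|_{(N)}\ge c|\lambda|^{-1/2}$.*

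Thus on a curve of [He] with $d\ge2$ there is a true Green operator with growth $|z_1|^{d-2}$ and with norm of order $|\lambda|^{-1}\log|\lambda|$ on bounded forms. The norm cannot be lowered, and no smaller $N$ gives this norm. The same methods settle the problem for bounded solutions of (0.2).

**Supplement.** *On a curve of [He], let $C(\lambda)$ be the best constant such that (0.2) has, for each $\varphi\in L^\infty(X)$, a solution $(u,\omega)$ with $\sup_V|u|\le C(\lambda)\|\varphi\|_\infty$. Then $C(\lambda)\asymp\log(1/|\lambda|)$ as $\lambda\to0$. As $\lambda\to\infty$,*
$$C(\lambda)\asymp|\lambda|^{-1}\ \ (d=1),\qquad C(\lambda)\asymp|\lambda|^{-1}\log|\lambda|\ \ (d=2),\qquad C(\lambda)\asymp|\lambda|^{-1/2}\ \ (d\ge3).$$

For small $\lambda$ this improves the bound of [He]. For large $\lambda$ it shows that the stated order $|\lambda|^{-1}$ holds only when $d=1$. We use no estimate from [He].

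*Further results*

Suppose now that the poles of $h$ are simple, as in [He]. Then $V\setminus\bar X_{r_0}$ consists of $d$ ends $V_l$, each with the coordinate $z=h$. Let $q$ be a complex $(1,1)$-form in $L^p$, $p>1$, with compact support. Fix $n\ge1$. For $\lambda\neq0$ let $\mathcal F_\lambda$ be the space of solutions of (0.1) on $V$ with $\|e^{-\lambda h}\psi\|_{(n)}<\infty$. Near infinity on $V_l$ there are Laurent expansions
$$\alpha_l:=e^{-\lambda z}\psi_z=\sum_{k\le n}\alpha_{l,k}z^k,\qquad \beta_l:=e^{-\bar\lambda\bar z}\psi_{\bar z}=\sum_{k\le n}\beta_{l,k}\bar z^k.\tag{0.3}$$
Let $J\psi$ be the vector of coefficients with $-n-1\le k\le n$, and $J'\psi$ the vector of those with $|k|\le n$. We call
$$\mathcal B_\lambda=J\mathcal F_\lambda\subset\mathbb C^{4d(n+1)}$$
the *scattering data of order $n$*.

**Theorem 2.** *The statements below hold for all sufficiently large $n$. If $q$ comes from a conductivity $\sigma>0$ of class $W^{2,p}_{loc}$, equal to $1$ outside a compact set, they hold for every $n\geq1$ with $(n-1)d>2g-2$.*

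*i) For every $\lambda\ne0$ one has $\dim\mathcal F_\lambda=2d(n+1)$, and $J'$ is injective on $\mathcal F_\lambda$. The subspace $\mathcal B_\lambda$ depends real-analytically on $\lambda\neq0$.*

*ii) Let $z_0\in\mathbb C$ be a regular value of $h$. The $\bar\partial$-system (6.1), whose coefficients are computed from $\mathcal B$, has exactly $d$ independent solutions with the growth (6.2). They are the evaluations $J\psi\mapsto\psi(x)$, $x\in h^{-1}(z_0)$. Each of them is singled out by the limit condition (6.3).*

*iii) The data $\mathcal B_\lambda$, given on any nonempty open set of parameters, determine $q$. Here $n$ is to be large enough for both potentials under comparison.*

For conductivities on the curves of [He] one may take $n=\max(d-1,1)$. If $q$ is supported in a smooth domain $Y\Subset V$, the Cauchy data on $bY$ determine $\mathcal B_\lambda$. Indeed, $\mathcal F_\lambda|_{V\setminus Y}$ consists of the harmonic functions of the given growth whose Cauchy data are those of a solution in $Y$. So every step of the scheme
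$$\text{Cauchy data}\ \to\ \mathcal B\ \to\ \psi\ \to\ q$$
has a unique outcome.

Where $\mathcal B_\lambda$ is a graph over the coefficients with $k\ge0$, it is given by a square matrix. For $V=\mathbb C$ one entry of this matrix is $\bar\lambda b(\lambda)/\lambda$. The classical exceptional points are the points where $\mathcal B_\lambda$ leaves this chart of the Grassmannian, a viewpoint familiar from [SW].

Theorem 2 answers the uniqueness question of [He] with $\mathcal B$ in place of the scalar function $b$. It makes no claim about scalar data, and we do not know the least sufficient order for conductivities. For general potentials no fixed order suffices, even on $\mathbb C$ (§7).

## §1. Cauchy–Pompeiu type operators with growth at infinity

The facts collected here are classical. Allowing poles at infinity is a standard way to remove the cokernel of $\bar\partial$; for inverse problems compare [GST] and [Po].

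*Notation.* Let $\mathcal O_N$ be the space of holomorphic functions on $V$ with finite norm $\|\cdot\|_{(N)}$. For nonspecial $N$ its dimension is $k=Nd+1-g$. Choose $b_1,\dots,b_k\in V$ such that no nonzero element of $\mathcal O_N$ vanishes at all of them. If $N=0$, then $b_1$ may be any point of $\tilde V$.

**Proposition 1.** *Let $N$ be nonspecial and $2<\tilde p<\infty$. For each $(0,1)$-form $\Phi$ with $(1+|h|)^{-N}\Phi\in L^{\tilde p}(\tilde V)$ there is a unique function $R\Phi$ such that*
$$\bar\partial R\Phi=\Phi,\qquad \|R\Phi\|_{(N)}<\infty,\qquad R\Phi(b_j)=0 .$$
*The operator $R$ is compact for these norms. For $N=0$ it is bounded into the Hölder class $C^{1-2/\tilde p}(\tilde V)$. Moreover*
$$R\Phi(x)=\frac1{2\pi i}\int_V\mathcal K(x,\cdot)\wedge\Phi,\tag{1.1}$$
*where $\mathcal K(x,\cdot)$ is the meromorphic form with divisor $\ge ND-x-\sum b_j$ and residue $1$ at $x\notin\{b_j\}$.*

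*Proof:* On the line bundle of $ND$ the operator $\bar\partial:W^{1,\tilde p}\to L^{\tilde p}$ is Fredholm, with kernel $\mathcal O_N$. By Serre duality it is onto. The mapping properties follow from the Sobolev embedding. The divisor $ND-\sum b_j$ has degree $g-1$ and no sections, so $\mathcal K$ exists and is unique by the Riemann–Roch theorem. Stokes' formula for $(R\Phi)\mathcal K$ gives (1.1). ∎

For $(1,0)$-forms put $\bar Rf=\overline{R\bar f}$. Since $\partial+\lambda\,dh=e_{-\lambda}\partial\, e_\lambda$, we have
$$(\partial+\lambda\,dh)\,e_{-\lambda}\bar R(e_\lambda f)=f.\tag{1.2}$$

Let $\mathcal G$ be the Green operator of $\tilde V$, so that $\bar\partial\partial\mathcal G\varphi=\varphi$ when $\int\varphi=0$. Put $R_0\Phi=-\mathcal G\partial\Phi$. Then $\Phi-\bar\partial R_0\Phi$ is antiholomorphic and the kernel of $R_0$ is $O(1/\mathrm{dist})$. The operator $\partial R_0$ is bounded on $L^3(\tilde V)$, and $\bar\partial\partial R_0\Phi=-\partial\Phi$.

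On $\mathbb C$, with $h=z$, Faddeev's function is
$$g^0_\lambda(z)=\frac{e^{-\lambda z}\Gamma(\lambda z)}{\pi i},\qquad \Gamma(\zeta)=\operatorname{Re}\operatorname{Ei}\zeta=\gamma+\log|\zeta|+\operatorname{Re}\sum_{k\ge1}\frac{\zeta^k}{k\cdot k!},$$
where $\gamma$ is Euler's constant. One has $\Gamma_\zeta=e^\zeta/2\zeta$ and $|\Gamma(\zeta)|\le C|e^\zeta|\log(1+1/|\zeta|)$. The convolution $g^0_\lambda*\varphi=\int g^0_\lambda(z-\xi)\varphi(\xi)$ is a two-sided inverse of $L_\lambda$ on compactly supported data. For $\varphi$ supported in a fixed disc, Hölder's inequality gives
$$\sup_{\mathbb C}|g_\lambda^0*\varphi|\le C\|\varphi\|_p\cdot\begin{cases}\rho_{1,p}(\lambda),&|\lambda|\ge1,\\ \log(2/|\lambda|),&|\lambda|\le1.\end{cases}\tag{1.3}$$

Finally, $L_\lambda u=e^{-\lambda h}\bar\partial\partial(e^{\lambda h}u)$. So if $\lambda h$ has bounded oscillation on a coordinate disc of radius $\varepsilon$, the interior estimate for the Laplacian gives, at its centre,
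$$|du|\le C\big(\varepsilon^{-1}\sup|u|+\varepsilon\sup|L_\lambda u|\big).\tag{1.4}$$

## §2. Kernels and estimates for $L_\lambda u=\varphi$ with $|\lambda|\le1$

Fix a smooth $(1,1)$-form $\varphi_*$ on $\mathbb C$, supported in $|z|<r_0$, with $\int_Vh^*\varphi_*=1$. For $\varphi\in L^p(X)$ put
$$u_*=g^0_\lambda*\varphi_*,\qquad c_\varphi=\int_V\varphi,\qquad f=\partial\mathcal G(\varphi-c_\varphi h^*\varphi_*).\tag{2.1}$$
Then $\|f\|_{\tilde p}\le C\|\varphi\|_p$ for some $\tilde p>2$, and $\|f\|_{W^{1,3}}\le C\|\varphi\|_\infty$.

**Proposition 2.** *Let $a=0$ if $N=0$, and $a=u_*(0)$ if $N\ge1$. For $0<|\lambda|\le1$, statement i) of Theorem 1 holds with*
$$G_\lambda\varphi=c_\varphi(u_*\circ h-a)+e_{-\lambda}\bar R(e_\lambda f).\tag{2.2}$$

*Proof:* By (1.2), $L_\lambda G_\lambda\varphi=c_\varphi h^*\varphi_*+\bar\partial f=\varphi$. Since $|e_\lambda|=1$, the last term of (2.2) has norm at most $C\|\varphi\|_p$. By (1.3), $|u_*|\le C\log(2/|\lambda|)$. Also $|\nabla g^0_\lambda(z)|\le C/|z|$, so $|u_*(z)-u_*(0)|\le C|z|$. This proves the bound for $\|G_\lambda\varphi\|_{(N)}$. In both cases $G_\lambda\varphi$ is, up to an additive constant, uniformly bounded on compact sets, and (1.4) gives the gradient bound. ∎

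## §3. Kernels and estimates for $L_\lambda u=\varphi$ with $|\lambda|\ge1$

Throughout this section $|\lambda|\geq1$ and $N$ is nonspecial. The first lemma extends formula (1.6) of [Na] from $\mathbb C$ to $V$.

**Lemma 3.1.** *Let $Z\subset V$ be a compact set without critical points of $h$. Let $\varphi=\Phi\wedge dh$, with $\Phi$ a bounded $(0,1)$-form supported in $Z$. Then*
$$A_\lambda\varphi=\lambda^{-1}\big(R\Phi-e_{-\lambda}\bar R(e_\lambda\,\partial R_0\Phi)\big)\tag{3.1}$$
*satisfies $L_\lambda A_\lambda\varphi=\varphi$ and $\|A_\lambda\varphi\|_{(N)}\le C_Z|\lambda|^{-1}\|\varphi\|_\infty$.*

*Proof:* We have $L_\lambda R\Phi=-\partial\Phi+\lambda\varphi$. By (1.2),
$$L_\lambda\, e_{-\lambda}\bar R(e_\lambda\partial R_0\Phi)=\bar\partial\partial R_0\Phi=-\partial\Phi .$$
The estimate is Proposition 1 with $\tilde p=3$. ∎

**Lemma 3.2.** *Let $U'\Subset U\Subset V$ be concentric coordinate discs, with no critical point in $\bar U\setminus U'$. Fix $\eta\in C_0^\infty(U)$ equal to $1$ near $\bar U'$. Suppose that $\varphi$ is supported in $\bar U'$ and $L_\lambda v=\varphi$ in $U$. Then*
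$$u=\eta v-A_\lambda\big(L_\lambda(\eta v)-\varphi\big)\tag{3.2}$$
*solves $L_\lambda u=\varphi$ on $V$, and $\|u-\eta v\|_{(N)}\le C\sup_{U\setminus U'}|v|$.*

*Proof:* The form $L_\lambda(\eta v)-\varphi$ is supported in $\operatorname{supp}d\eta$, where it is bounded by $C(|\lambda||v|+|dv|)$. By (1.4) with $\varepsilon=c/|\lambda|$, this is at most $C|\lambda|\sup_{U\setminus U'}|v|$. Apply Lemma 3.1. ∎

Suppose that $\varphi\in L^p$ is supported in a compact set $Z$ without critical points. Cut it into finitely many pieces lying in discs on which $h$ is a coordinate, and use $g^0_\lambda$ for the local solutions. By (1.3) and Lemma 3.2 we obtain a solution on $V$ with
$$\|u\|_{(N)}\le C_Z\,\rho_{1,p}(\lambda)\|\varphi\|_p.\tag{3.3}$$
Critical points are treated by applying (3.3) to a model curve at all dyadic scales.

**Lemma 3.3.** *Let $V=\mathbb C$, $h=w^k$, $\delta=|\lambda|^{-1/k}$, and let $\varphi\in L^p$ be supported in $|w|\le1$. There is a solution of $L_\lambda v=\varphi$, linear in $\varphi$ and independent of $p$, with $\sup|v|\le C\rho_{k,p}(\lambda)\|\varphi\|_p$. For $k=2$ it satisfies*
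$$|v(w)|\le C|\lambda|^{-1}\log\Big(2+\frac1{|w|+\delta}\Big)\|\varphi\|_\infty.\tag{3.4}$$

*Proof:* The case $k=1$ is (1.3). Let $k\ge2$, and take $N=0$, $b_1=\infty$. We already have solutions bounded by $C\rho_{1,p}(\lambda)\|\varphi\|_p$ in two situations:

a) $\varphi$ is supported in $1/2\le|w|\le1$ and $|\lambda|\ge1$, by (3.3);

b) $\varphi$ is supported in $|w|\le1$ and $|\lambda|=1$, by Proposition 2.

For $p=\infty$ these bounds hold with the extra factor $(1+|w|)^{-1/3}$. Indeed, the terms of (2.2) and (3.2) without compact support are $u_*(w^k)=O(|w|^{-k})$ and the values of $R$ and $\bar R$ on $L^3$ forms. The latter are Hölder continuous on the sphere with exponent $1/3$ and vanish at $\infty$.

Put $s_j=2^j\delta$ and write $\varphi=\sum\varphi_j$, the sum being over $s_j<2$. Here $\varphi_0$ is the part of $\varphi$ in $|w|\le\delta$, and $\varphi_j$ for $j\geq1$ is the part in $s_{j-1}<|w|\le s_j$. The substitution $w=s_jw'$ replaces $\lambda$ by $\lambda s_j^k$, of modulus $2^{jk}$. It multiplies the $L^p$ norm of the form by $s_j^{2/p'}$. So a) and b) give solutions of $L_\lambda v_j=\varphi_j$ with
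$$\sup|v_j|\le Cs_j^{2/p'}\rho_{1,p}(2^{jk})\|\varphi\|_p\le C\delta^{2/p'}(1+j)2^{-j\theta}\|\varphi\|_p,\qquad \theta=k\min(1,2/p')-2/p' .$$
Put $v=\sum v_j$. Unless $k=2$ and $p=\infty$, we have $\theta>0$ and $\delta^{2/p'}=\rho_{k,p}(\lambda)$, which gives the result. In the remaining case
$$|v_j(w)|\le C|\lambda|^{-1}(1+|w|/s_j)^{-1/3}\|\varphi\|_\infty,$$
and summation gives (3.4). ∎

Now split $X$ into finitely many measurable sets. We take each of them inside a disc $U'$ as in Lemma 3.2, where $U$ has a coordinate $w$ with $|w|<1$ and $h=\mathrm{const}+w^k$, $k\le m$. For each piece of $\varphi$ take $v$ from Lemma 3.3 and then $u$ from (3.2). Let $G_\lambda\varphi$ be the sum of these functions $u$.

**Proposition 3.** *For $|\lambda|\ge1$ this operator satisfies statement i) of Theorem 1.*

*Proof:* The equation and the first bound follow from Lemmas 3.2 and 3.3, because $\rho_{k,p}\le C\rho_{m,p}$ for $k\le m$. For $m=1$ the gradient bound is (1.4) with $\varepsilon=c/|\lambda|$.

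For $m=2$ let $t$ be the distance to the critical points in $V$, and $\delta=|\lambda|^{-1/2}$. By (3.4) and Lemma 3.2, near $\bar X$
$$|G_\lambda\varphi|\le C|\lambda|^{-1}\log\big(2+1/(t+\delta)\big)\|\varphi\|_\infty .$$
Apply (1.4) with $\varepsilon=c|\lambda|^{-1}(t+\delta)^{-1}\le c\delta$, and note that $(t+\delta)\log(2+1/(t+\delta))$ is bounded. ∎

*Definition.* The kernel of $G_\lambda$ will be called the exact Faddeev–Green function of $(V,h)$ with growth $N$.

## §4. Estimates from below and bounded solutions

**Proposition 4.** *Statements ii) and iii) of Theorem 1 and the Supplement hold.*

*Proof:* If $L_\lambda u=\varphi$ and $v\in C_0^\infty(V)$, then
$$\int v\varphi=\int u\,L_{-\lambda}v,\qquad L_{-\lambda}v=(\partial_w-\lambda h')\partial_{\bar w}v\;d\bar w\wedge dw.\tag{4.1}$$
Let $\chi$ be smooth on $\mathbb C$, with $\chi=1$ for $|w|\le1$ and $\chi=0$ for $|w|\ge2$.

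ii) Given $v$ supported in $X$, choose $\varphi$ with $\|\varphi\|_p=1$ and $\int v\varphi=\|v\|_{p'}$. Then
$$\sup_X|u|\ge\|v\|_{p'}/\|L_{-\lambda}v\|_1 .$$
Any fixed $v\neq0$ gives a positive lower bound on bounded sets of $\lambda$.

For large $\lambda$ take a point of multiplicity $m$, with $h=\mathrm{const}+w^m$. Fix a small $r$, and put
$$v=w^{-m}\big(\chi(w/r)-\chi(w/\delta)\big),\qquad\delta=|\lambda|^{-1/m}.$$
The derivative $\partial_{\bar w}v$ is supported where $|w|\asymp\delta$ or $|w|\asymp r$. Hence $\|L_{-\lambda}v\|_1\le C(\delta^{-m}+|\lambda|)\le C|\lambda|$. On the other hand
$$\|v\|_{p'}\ge c\Big(\int_{2\delta}^rt^{1-mp'}dt\Big)^{1/p'}\ge c|\lambda|\rho_{m,p}(\lambda).$$

For $N=0$ and small $\lambda$ take a normalized multiple of $\varphi=h^*\varphi_*$, and
$$v=-\chi(\lambda h)\log\big(|\lambda|^2(1+|h|^2)\big).\tag{4.2}$$
Computing in the variable $z=h$, we find $\|L_{-\lambda}v\|_1\le C$ and $\int v\,h^*\varphi_*=2\log(1/|\lambda|)+O(1)$. This proves ii).

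iii) Let $\omega_0\ne0$ be a holomorphic form vanishing on $ND$, and put $v_0=\omega_0/dh$. This function has at most simple poles, located at the critical points in $V$. Choose a smooth $\varphi$, supported in a small disc away from them, with $\int v_0\varphi=1$. Let $v$ be $v_0$ cut off at distance $\delta=c|\lambda|^{-1/2}$ from these points and at distance $\varepsilon$ from the poles of $h$.

The critical points contribute at most $C\delta^{-1}\|u\|_{(N)}$ to (4.1). At distance $\varepsilon$ from a pole of order $k$ we have
$$u=O(\varepsilon^{-Nk}),\qquad h'=O(\varepsilon^{-k-1}),\qquad v_0=O(\varepsilon^{Nk+k+1}).$$
So that pole contributes $O(\varepsilon)$ for fixed $\lambda$. Letting $\varepsilon\to0$ gives $1\le C|\lambda|^{1/2}\|u\|_{(N)}$.

*Supplement, lower bounds.* For $d\le2$ we have $g=0$, and the whole Supplement is Theorem 1 with $N=0$. Let $d\ge3$. For solutions of (0.2), the right side of (4.1) acquires the term $\int\bar\partial v\wedge e_{-\lambda}\omega$.

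For the function (4.2) this term vanishes, because the trace of $\omega$ under $h$ is a holomorphic form on the sphere. For the function used in iii) it is at most $C\sup|\omega|$. On a disc disjoint from $\operatorname{supp}\varphi$, equation (0.2) reads
$$(\bar\partial+\bar\lambda\,d\bar h)\,\partial(e_\lambda u)=\bar\lambda\,d\bar h\wedge\omega .$$
Pairing this with finitely many fixed test functions gives $\sup|\omega|\le C\sup|u|$ for $|\lambda|\ge1$. So both lower bounds persist.

*Supplement, upper bounds.* If $R$ is replaced by $R_0$, then (1.2) holds up to a term $e_{-\lambda}\omega$ with $\omega$ holomorphic. For $|\lambda|\le1$ it therefore suffices to use (2.2) with $a=0$ and with $R_0$ in place of $R$.

Let $|\lambda|\ge1$, $\|\varphi\|_\infty=1$, and let $f$ be as in (2.1). Let $t$ be the distance to the critical points. Take a cut-off $\eta$ equal to $1$ for $t\le\delta$ and to $0$ for $t\geq2\delta$, where $\delta=c|\lambda|^{-1/2}$. Put
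$$u_1=\frac{(1-\eta)f}{\lambda\,dh},\qquad f_1=\eta f-\partial u_1,\qquad u=c_\varphi\, u_*\circ h+u_1+e_{-\lambda}\bar R_0(e_\lambda f_1).$$
Since $(\partial+\lambda\,dh)u_1+f_1=f$, the function $u$ solves (0.2). We have $|u_*|+|u_1|\le C\delta$ and
$$|f_1|\le C\delta^2(t+\delta)^{-2}+C\delta|\nabla f| .$$
The kernel bound for $R_0$ and the bound $\|\nabla f\|_3\le C$ now give $|u|\le C\delta$. ∎

Theorem 1 is proved.

## §5. Faddeev type functions for all $\lambda\ne0$

From now on $h$ has simple poles. We may suppose that $1<p<2$ and $\operatorname{supp}q\subset X_{r_0}$. Put $S=\bar\partial\partial-q$ and $d^c=i(\bar\partial-\partial)$. A *solution* means a function $\psi\in W^{2,p}_{loc}$ with $S\psi=0$, and we write $\mu=e^{-\lambda h}\psi$. We use unique continuation for $L^p$ potentials, $p>1$: a solution on a connected surface which vanishes on an open set is zero [ABG]. The letter $K$ denotes fixed integer exponents, which may increase from line to line.

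*Definition.* An integer $n\ge1$ is *admissible* for $q$ if $n-1$ is nonspecial and, for every $\lambda\in\mathbb C$ including $0$, the only solution on $V$ satisfying
$$v=o(|e^{\lambda z}|),\qquad|\nabla v|=O(|e^{\lambda z}||z|^{-n-1})\quad\text{on all ends}\tag{5.1}$$
is $v=0$. Here $\nabla$ refers to the coordinate $z$.

Every integer larger than an admissible one is admissible. We shall prove Theorem 2 for all admissible $n$.

**Lemma 5.1.** *Let $n\ge1$ and let $v$ satisfy the second condition of (5.1) on one end. Then $v$ has a limit $c$ along a ray on which $\lambda z\le0$, and $v-c=O(|e^{\lambda z}||z|^{-n})$.*

*Proof:* Integrate $dv$ from $z$ to the ray along the shorter arc of the circle centred at $0$, and then along the ray to infinity. On this path $|e^{\lambda z}|$ does not increase. ∎

In particular, $J'$ is injective on $\mathcal F_\lambda$ when $n$ is admissible.

**Lemma 5.2.** *Let $n-1$ be nonspecial and let $x\in X$ be noncritical. For all large $|\lambda|$ and all $\psi\in\mathcal F_\lambda$,*
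$$\sup_X|\mu|\le|J'\psi|,\qquad|\mu(x)|\le C_x|\lambda|^{-1}|J'\psi| .$$

*Proof:* The forms $\alpha=(\partial+\lambda\,dh)\mu$ and $\beta=e_\lambda\bar\partial\mu$ satisfy $|\bar\partial\alpha|=|\partial\beta|=|q\mu|$. Subtract from $\alpha$ and $\bar\beta$ the terms of (0.3) with $|k|\le n$, multiplied by cut-offs supported in the ends. What remains are sections of the bundle of $(1,0)$-forms vanishing on $(n-1)D$. On this bundle the elliptic operator $\bar\partial$ is injective. So these sections have $W^{1,p}(\tilde V)$ norm at most
$$C\big(|J'\psi|+\sup_X|\mu|\big).\tag{5.2}$$

Suppose that $\lambda_j\to\infty$, $\sup_X|\mu_j|=1$ and $|J'\psi_j|\le1$. By (5.2), the forms $(1+|h|)^{-n-2}\beta_j$ lie in a compact subset of $L^{\tilde p}$ for some $\tilde p>2$. By the Riemann–Lebesgue lemma their products with $e_{-\lambda_j}$ tend weakly to $0$. Proposition 1 with $N=n+2$ then gives $R\bar\partial\mu_j\to0$ uniformly on $X$.

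The functions $\mu_j-R\bar\partial\mu_j$ lie in the finite-dimensional space $\mathcal O_{n+2}$. Hence a subsequence of $\mu_j$ converges uniformly on $X$ to a nonzero limit. But $\mu_j\,dh=(\alpha_j-\partial\mu_j)/\lambda_j\to0$ in distributions. This contradiction proves the first inequality.

Let $\eta$ be a cut-off near $x$, where $z=h$ is a coordinate. Then $\eta\mu=g^0_\lambda*L_\lambda(\eta\mu)$, and
$$L_\lambda(\eta\mu)=q\eta\mu+\bar\partial\eta\wedge\alpha+e_{-\lambda}\beta\wedge\partial\eta+\mu\,\bar\partial\partial\eta .$$
By (5.2) and the first inequality, the last three terms have $L^{\tilde p}$ norm at most $C|J'\psi|$. By (1.3),
$$\sup|\eta\mu|\le C\rho_{1,p}(\lambda)\sup|\eta\mu|+C|\lambda|^{-1}|J'\psi| ,$$
which gives the second inequality. ∎

**Lemma 5.3.** *Every $q$ has admissible integers. For a conductivity, every $n\geq1$ with $(n-1)d>2g-2$ is admissible.*

*Proof:* Suppose that for all large $n$ there are $\lambda_n$ and a solution $v_n$ satisfying (5.1), with $\sup_X|v_n|=1$. Lemma 5.2, applied with one fixed order, shows that the $\lambda_n$ are bounded. The functions $\alpha_l,\beta_l$ of $v_n$ are then uniformly bounded on $|z|=2r_0$. By the Schwarz lemma they are at most $C(2r_0/|z|)^{n+1}$ outside this circle.

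Integrating as in Lemma 5.1, we find $v_n\to0$ uniformly on $3r_0\le|z|\le6r_0$. By elliptic estimates a subsequence converges uniformly on $\bar X$. The limit is a nonzero solution vanishing on an open set, which is impossible.

For conductivities we count zeros, using the first-order reduction employed in [Na] and [HN]. Conditions (5.1) are invariant under conjugation, so we may take $v$ real. The function $U=v/\sqrt\sigma$ satisfies $d(\sigma d^cU)=0$. In a local coordinate $w$ this gives
$$(\sqrt\sigma\,U_w)_{\bar w}=-\frac{\sigma_w}{2\sigma}\,\overline{\sqrt\sigma\,U_w},\qquad\sigma_w\in L^{\tilde p},\quad\tilde p>2 .$$
By the similarity principle [V], the form $e^{-\lambda h}\sqrt\sigma\,\partial U$ is locally a holomorphic form times a continuous function without zeros. By (5.1) it extends to $\tilde V$ and vanishes on $(n-1)D$. If it is not identically zero, it has exactly $2g-2$ zeros, all of positive multiplicity. So for $(n-1)d>2g-2$ the function $U$ is constant, and (5.1) forces $U=0$. The same inequality makes $n-1$ nonspecial. ∎

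Fix an admissible $n$. For a vector $t=(\alpha_{l,k},\beta_{l,k})\in\mathbb C^{4d(n+1)}$ put
$$\nu_l(\lambda,t)=\int\sum_k\big(\alpha_{l,k}e^{\lambda z}z^kdz+\beta_{l,k}e^{\bar\lambda\bar z}\bar z^kd\bar z\big).$$
The integral runs along the ray $\lambda z<0$ from infinity to $|z|=1$. Define norms which do not involve $q$:
$$\|t\|_\lambda=|t|/|\lambda|\quad(|\lambda|\ge1),\qquad\|t\|_\lambda=|t|+\sum_l|\nu_l(\lambda,t)|\quad(0<|\lambda|<1).$$

**Lemma 5.4.** *For noncritical $x\in X$, all $\lambda\ne0$ and all $\psi\in\mathcal F_\lambda$,*
$$c_x|\mu(x)|\le\|J\psi\|_\lambda\le C\sup_X|\mu| .$$

*Proof:* By (1.4) on the circles $|z|=2r_0$, we have $|J\psi|\le C(1+|\lambda|)\sup_X|\mu|$. Together with Lemma 5.2 this settles the case $|\lambda|\ge\Lambda$, for some $\Lambda$. For $1\le|\lambda|\le\Lambda$ the two expressions defining $\|\cdot\|_\lambda$ are equivalent, so for $|\lambda|\le\Lambda$ we may use the second.

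Integrate (0.3) along the ray $\lambda z<0$ in $V_l$. At its points with $|z|\ge3r_0$ we get
$$|\psi(z)-\nu_l(\lambda,J\psi)|\le C_{|z|}|J\psi|+C|z|^{-n-1}\sup_X|\psi|.\tag{5.3}$$
Taking $|z|=3r_0$ gives the upper bound.

If the lower bound fails, there are $\lambda_j\to\lambda\in\mathbb C$ and $\psi_j\in\mathcal F_{\lambda_j}$ with $\sup_X|\psi_j|=1$ and $\|J\psi_j\|_{\lambda_j}\to0$. By the maximum principle their functions $\alpha_l,\beta_l$ are at most $C|z|^n$ for $|z|\ge2r_0$. So a subsequence converges locally uniformly on $V$ to a solution $v\ne0$, which satisfies the second condition of (5.1). By (5.3), $v\to0$ along a limit of the rays. Lemma 5.1 then gives the first condition of (5.1), contrary to admissibility. ∎

We next parametrize the functions of Faddeev growth. Put
$$\tilde g_\lambda=g^0_\lambda-\frac{\log|\lambda|}{\pi i},\qquad \tilde g_0=\frac{\gamma+\log|z|}{\pi i}.$$
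This kernel is continuous in $\lambda\in\mathbb C$, and
$$\partial_\lambda\tilde g_\lambda=-zg^0_\lambda,\qquad\partial_{\bar\lambda}\tilde g_\lambda=\frac{e_{-\lambda}-1}{2\pi i\bar\lambda}.\tag{5.4}$$
Let $\chi_l$ be a smooth function supported in $V_l\cap\{|z|\ge3r_0\}$ and equal to $1$ on $V_l\cap\{|z|\ge4r_0\}$.

For $j,k\geq0$ let $\mathcal P^{j,k}$ be the Banach space of collections $\mathbf a=(u_0,\varphi_l,A_l,B_l)$, $l=1,\dots,d$. Here $u_0\in W^{2,p}(V)$ vanishes outside $X$, the $\varphi_l$ are $L^p$ forms on the disc $|z|<5r_0$, and $A_l,B_l$ are polynomials of degrees at most $j$ and $k$. Put
$$\Pi_\lambda\mathbf a=e^{\lambda h}u_0+\sum_l\chi_l\Big(e^{\lambda z}\big(\tilde g_\lambda*\varphi_l+A_l(z)\big)+e^{\bar\lambda\bar z}B_l(\bar z)\Big),\qquad\mathcal E_\lambda^{j,k}=\Pi_\lambda\mathcal P^{j,k}.$$

**Lemma 5.5.** *Let $\psi=e^{\lambda h}\mu\in W^{2,p}_{loc}(V)$ be harmonic outside $\bar X$.*

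*i) For $\lambda\ne0$, one has $\psi\in\mathcal E^{j,k}_\lambda$ if and only if $\mu$ has polynomial growth, $\alpha_l=O(|z|^j)$ and $\beta_l=O(|z|^k)$. A preimage $\mathbf a$ can be chosen linearly in $\psi$ and smoothly in parameters. For $|\lambda|\ge1$ it satisfies*
$$\|\mathbf a\|\le C|\lambda|^K\big(\sup_{X_{6r_0}}|\mu|+\|L_\lambda\mu\|_p\big).$$

*ii) If $\psi=o(|h|^n)$, then $\psi\in\mathcal E_0^{n-1,n-1}$.*

*Proof:* The necessity in i) follows from $g^0_\lambda*\varphi_l=O(1/|z|)$. Conversely, put $\varphi_l=L_\lambda(\chi_l\mu)$ and $u_0=(1-\sum\chi_l^2)\mu$. The function $H=\chi_l\psi-e^{\lambda z}\,\tilde g_\lambda*\varphi_l$ is harmonic on $\mathbb C$, and $e^{-\lambda z}H$ has polynomial growth. By Liouville's theorem, $e^{-\lambda z}H_z$ and $e^{-\bar\lambda\bar z}H_{\bar z}$ are polynomials in $z$ and $\bar z$ respectively.

Write them as $A_l'+\lambda A_l$ and $B_l'+\bar\lambda B_l$. Then $H-e^{\lambda z}A_l-e^{\bar\lambda\bar z}B_l$ is constant. The constant is zero, as one sees along the ray $\lambda z<0$. The coefficients of $A_l,B_l$ can be computed from $H$ on a fixed disc, so smoothness and the bound follow from (1.3) and interior estimates. For $\lambda=0$, under the hypothesis of ii), $H$ is a harmonic polynomial of degree less than $n$. ∎

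By a *section* of $\mathcal E^{j,k}$ we mean a family $\psi_\lambda\in\mathcal E^{j,k}_\lambda$ which is smooth in $\lambda\neq0$ with values in $W^{2,p}_{loc}(V)$. Differentiation in the parameter acts on $(\alpha_l,\beta_l)$ by
$$\partial_\lambda:\ \big((\partial_\lambda+z)\alpha_l,\ \partial_\lambda\beta_l\big),\qquad\partial_{\bar\lambda}:\ \big(\partial_{\bar\lambda}\alpha_l,\ (\partial_{\bar\lambda}+\bar z)\beta_l\big).\tag{5.5}$$
By (5.4) and Lemma 5.5, $\partial_\lambda\psi$ is then a section of $\mathcal E^{j+1,k}$, and $\partial_{\bar\lambda}\psi$ is a section of $\mathcal E^{j,k+1}$. Note that $\mathcal F_\lambda$ is the kernel of $S$ in $\mathcal E_\lambda^{n,n}$.

**Lemma 5.6.** *There are operators $E_\lambda:L^p(X)\to\mathcal E_\lambda^{n-1,n-1}$, smooth in $\lambda\ne0$, such that $SE_\lambda\varphi=\varphi$ and*
$$\begin{aligned}\sup_X|e^{-\lambda h}E_\lambda\varphi|&\le C(1+|\lambda|)^K\|e^{-\lambda h}\varphi\|_p,\\ \sup_X|e^{-\lambda h}d_\lambda E_\lambda\varphi|&\le C(1+|\lambda|)^K\log(2+1/|\lambda|)\,\|e^{-\lambda h}\varphi\|_p.\end{aligned}\tag{5.6}$$

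*Proof:* On $\mathcal P^{n-1,n-1}$ consider the operator $e^{-\lambda h}\Pi_\lambda$, with values in $W^{2,p}(X)$, and the operator $Q_\lambda=e^{-\lambda h}S\Pi_\lambda$, with values in $L^p(X)$. They are norm-continuous on $\mathbb C$ and real-analytic for $\lambda\ne0$. By (1.3) and (5.4), they and their first derivatives obey bounds of the form (5.6). It suffices to find a smooth right inverse $T_\lambda$ of $Q_\lambda$ with such bounds, and to put $E_\lambda=\Pi_\lambda T_\lambda e^{-\lambda h}$.

First fix $\lambda\in\mathbb C$. If $\lambda\ne0$, take $G_\lambda$ from Theorem 1 with $N=n-1$. If $\lambda=0$, put
$$G_0\varphi=\mathcal G(\varphi-c_\varphi h^*\varphi_*)+c_\varphi(\tilde g_0*\varphi_*)\circ h .$$
Lemma 5.5, applied to $e^{\lambda h}G_\lambda\varphi$, gives a bounded operator $T'$ with $Q_\lambda T'=I-qG_\lambda$. The operator $qG_\lambda$ is compact. So $Q_\lambda$ has closed range of finite codimension, and it has a bounded right inverse as soon as it is onto.

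Let a function $v$ of class $L^{p'}$ on $X$ annihilate $S\mathcal E_\lambda^{n-1,n-1}$. Testing with $C_0^\infty(X)$ and using elliptic regularity, we see that $v$ is a solution in $X$. If $F$ is harmonic on $V_l$ and $\chi_lF\in\mathcal E_\lambda^{n-1,n-1}$, Green's formula gives
$$\int_{V_l\cap\{|z|=r\}}(v\,d^cF-F\,d^cv)=0,\qquad 4r_0<r<5r_0.\tag{5.7}$$
Take $F=e^{\lambda z}z^k$, for every integer $k\le n-1$. Then (5.7) says $\oint e^{\lambda z}z^kv_z\,dz=0$. So $e^{\lambda z}v_z$ extends holomorphically to $V_l$ and is $O(|z|^{-n-1})$. The conjugate functions $F$ give the corresponding statement for $v_{\bar z}$. Thus $v$ extends harmonically to each end.

By Lemma 5.1, $v-c_l=O(|e^{-\lambda z}||z|^{-n})$ on $V_l$ for some constant $c_l$. Now take $F=\Gamma(\lambda z)$, or $F=\log|z|$ if $\lambda=0$. The integral (5.7) does not depend on $r$, and it tends to $2\pi c_l$ as $r\to\infty$. Hence $c_l=0$. So $v$ satisfies (5.1) with $-\lambda$, and $v=0$. Therefore $Q_\lambda$ is onto.

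For large $|\lambda|$ Theorem 1 gives $\|qG_\lambda\|\le1/2$. Then $T'(I-qG_\lambda)^{-1}$ is a right inverse of norm at most $C|\lambda|^K$.

A right inverse $T$ at $\lambda_0$ yields the right inverses $T(Q_\lambda T)^{-1}$ for $\lambda$ near $\lambda_0$, and these are real-analytic for $\lambda\neq0$. For large $|\lambda_0|$ they exist, with polynomial bounds, in a disc of radius $c|\lambda_0|^{-K}$. Finitely many other discs, one of them centred at $0$, cover the rest of $\mathbb C$. A partition of unity with bounded overlap and polynomially bounded gradients combines these inverses into $T_\lambda$. ∎

**Proposition 5.** *Statement i) of Theorem 2 holds for every admissible $n$.*

*Proof:* Let $\mathcal F^0_\lambda$ be the space $\mathcal F_\lambda$ for $q=0$. The map $\psi\mapsto e^{-\lambda h}\partial\psi$ sends it to the meromorphic forms with poles bounded by $(n+2)D$. These form a space of dimension $g-1+(n+2)d$. The kernel is $\{\overline{e^{\lambda h}y}:y\in\mathcal O_n\}$, of dimension $nd+1-g$.

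The map is onto. Indeed, given such a form $\alpha$, choose Laurent polynomials $A_l$ of degree at most $n$ such that
$$f=\alpha-(\partial+\lambda\,dh)\sum\chi_lA_l$$
is bounded on $\tilde V$. By (1.2), $\mu=\sum\chi_lA_l+e_{-\lambda}\bar R(e_\lambda f)$ gives a preimage. Hence $\dim\mathcal F^0_\lambda=2d(n+1)$.

We have $\mathcal E_\lambda^{n,n}=\mathcal F^0_\lambda\oplus e^{\lambda h}G_\lambda L^p(X)$. In this decomposition $e^{-\lambda h}S$ is a compact perturbation of the projection to $L^p(X)$, so its index is $2d(n+1)$. It is onto by Lemma 5.6, which gives $\dim\mathcal F_\lambda=2d(n+1)$.

Using the local analytic right inverses above, any basis of $\mathcal F_{\lambda_0}$ extends to analytic families $(I-E_\lambda S)\Pi_\lambda\mathbf a$. These form a basis of $\mathcal F_\lambda$ near $\lambda_0$, because the dimension is constant. Since $J$ is injective, $\mathcal B_\lambda$ is analytic. ∎

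## §6. The $\bar\partial$-system in $\lambda$ and reconstruction of the potential

Let $t(\lambda)$ be a smooth local section of $\mathcal B$, so that $t=J\psi_\lambda$. If all its coordinates $\beta_{l,n}$ vanish identically, then $\partial_{\bar\lambda}\psi_\lambda\in\mathcal F_\lambda$, and we put $\nabla_{\bar\lambda}t=J\partial_{\bar\lambda}\psi_\lambda$. This operation is computed from $\mathcal B$ alone. By (5.5) and the injectivity of $J'$, the vector $\nabla_{\bar\lambda}t$ is the unique element of $\mathcal B_\lambda$ whose coordinates with $|k|\le n$ are
$$\partial_{\bar\lambda}\alpha_{l,k},\qquad\partial_{\bar\lambda}\beta_{l,k}+\beta_{l,k-1}.$$
If all $\alpha_{l,n}$ vanish identically, $\nabla_\lambda t$ is defined symmetrically.

*Definition.* A $C^1$ family of linear functionals $\ell_\lambda$ on $\mathcal B_\lambda$, $\lambda\ne0$, solves the *$\bar\partial$-system* if
$$\partial_{\bar\lambda}\,\ell(t)=\ell(\nabla_{\bar\lambda}t),\qquad\partial_\lambda\,\ell(t)=\ell(\nabla_\lambda t),\tag{6.1}$$
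each equation being imposed on all sections for which its right side is defined. The growth condition at $z_0\in\mathbb C$ is
$$|\ell_\lambda(t)|\le C|e^{\lambda z_0}|\,\|t\|_\lambda,\qquad t\in\mathcal B_\lambda,\quad\lambda\ne0.\tag{6.2}$$

In local frames (6.1) is a finite linear system of first order. For $V=\mathbb C$ it contains the equation $\partial\psi/\partial\bar\lambda=b\bar\psi$.

For $y\in\mathcal O_n$ with Laurent coefficients $y_{l,k}$ on $V_l$, consider the vector with $\alpha_{l,k}=\lambda y_{l,k}$ and $\beta_{l,k}=0$. Let $t_y(\lambda)$ be its orthogonal projection to $\mathcal B_\lambda$.

**Proposition 6.** *Let $n$ be admissible and let $z_0$ be a regular value of $h$. The solutions of (6.1), (6.2) are exactly the linear combinations of the $d$ functionals $\ell^x(J\psi)=\psi(x)$, $x\in h^{-1}(z_0)$. These are independent, and $\ell^x$ is the only solution with*
$$\lim_{\lambda\to\infty}e^{-\lambda z_0}\ell_\lambda(t_y(\lambda))=y(x)\quad\text{for all }y\in\mathcal O_n.\tag{6.3}$$

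The proof uses integration along rays, as in Pólya's classical theorem on the Borel transform of an entire function of exponential type.

*Proof:* Enlarge $r_0$ so that $|z_0|<r_0$; this changes neither the data nor the norms. The $\ell^x$ satisfy (6.1) by the definition of $\nabla$, and (6.2) by Lemma 5.4.

Conversely, let $\ell$ be a solution, regarded as a functional on $\mathcal F_\lambda$. Put
$$|\psi|_\lambda=\sup_X|e^{\lambda(z_0-h)}\psi|+\|e^{\lambda(z_0-h)}S\psi\|_p,\qquad U_s=\{|h-z_0|<s\}.$$
For small $s$ the set $U_s$ consists of $d$ discs. By Lemma 5.4,
$$|\ell_\lambda(\psi)|\le C|\psi|_\lambda,\qquad\psi\in\mathcal F_\lambda.\tag{6.4}$$

*Step 1: a closed form in $\lambda$.* For fixed $\varphi\in L^p(X)$, the functions $\partial_\lambda E_\lambda\varphi$ and $\partial_{\bar\lambda}E_\lambda\varphi$ are solutions. They are sections of $\mathcal E^{n,n-1}$ and $\mathcal E^{n-1,n}$ respectively. Define a 1-form $\Theta$ on $\mathbb C\setminus0$, with values in $L^{p'}$ functions on $X$, by
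$$\int_X\Theta\varphi=\ell(\partial_\lambda E_\lambda\varphi)\,d\lambda+\ell(\partial_{\bar\lambda}E_\lambda\varphi)\,d\bar\lambda .$$
By (6.1) it is closed. By (5.6) and (6.4),
$$\|e^{\lambda(h-z_0)}\Theta\|_{p'}\le C(1+|\lambda|)^K\log(2+1/|\lambda|).$$
In particular its period around $0$ vanishes.

For $\tau\in\{\pm1,\pm i\}$ let $\Sigma_\tau\subset X$ be the open set where $\operatorname{Re}\tau(h-z_0)>|h-z_0|/2$. These sets cover $X\setminus h^{-1}(z_0)$. On $\Sigma_\tau$ put
$$\Phi_\lambda=-\int_\lambda^{\lambda+\tau\infty}\Theta .$$
The integral converges exponentially in $L^{p'}(\Sigma_\tau\setminus U_s)$. The definitions agree on $\Sigma_\tau\cap\Sigma_{\tau'}$, since there the integral over the segment from $\lambda+r\tau$ to $\lambda+r\tau'$ tends to $0$ as $r\to\infty$. For the same reason $d_\lambda\Phi=\Theta$. Also
$$\|e^{\lambda(h-z_0)}\Phi_\lambda\|_{L^{p'}(X\setminus U_s)}\le Cs^{-K}(1+|\lambda|)^K .$$

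*Step 2: extension of $\ell$.* For $\psi\in\mathcal E^{n,n}_\lambda$ with $S\psi=0$ on some $U_s$, put
$$\tilde\ell_\lambda(\psi)=\ell_\lambda(\psi-E_\lambda S\psi)+\int_X\Phi_\lambda\,S\psi .$$
This extends $\ell_\lambda$, and
$$|\tilde\ell_\lambda(\psi)|\le Cs^{-K}(1+|\lambda|)^K|\psi|_\lambda.\tag{6.5}$$
Differentiate the definition, using (6.1) for the section $\psi-ES\psi$. The terms containing the derivative of $E$ cancel those containing the derivative of $\Phi$. So for sections with $S\psi=0$ on a fixed $U_s$,
$$\partial_{\bar\lambda}\tilde\ell(\psi)=\tilde\ell(\partial_{\bar\lambda}\psi)\ \text{ on }\mathcal E^{n,n-1},\qquad\partial_\lambda\tilde\ell(\psi)=\tilde\ell(\partial_\lambda\psi)\ \text{ on }\mathcal E^{n-1,n}.\tag{6.6}$$

*Step 3: $\tilde\ell$ vanishes on three kinds of functions.*

a) Let $\psi\in W^{2,p}$ have compact support in $X\setminus h^{-1}(z_0)$. By a partition of unity we may suppose that the support lies in one $\Sigma_\tau$. By (6.6), $\tilde\ell_\lambda(\psi)$ is constant. By (6.5) it tends to $0$ as $\lambda\to\tau\infty$. So it is zero.

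b) Let $\psi=\chi_le^{\lambda z}A(z)$, where $A$ is a Laurent polynomial in $z-z_0$ of degree at most $n$. Put $P_A(\lambda)=e^{-\lambda z_0}\tilde\ell_\lambda(\psi)$. By (6.6) this function is holomorphic for $\lambda\ne0$. By (6.5) it is a polynomial of degree less than some $K$ independent of $A$.

If $\deg A\le n-1$, the second identity in (6.6) gives $P_A'=P_{(z-z_0)A}$. Therefore every $P_A$ is the $K$-th derivative of $P_{(z-z_0)^{-K}A}$, and so it is zero. The same argument applies to the conjugate functions $\bar\psi$.

c) Let $\psi=\chi_l\Gamma(\lambda(z-\xi))$, where $r_0\le|\xi|\le2r_0$. Its derivatives in $\lambda$ and $\bar\lambda$ are $\chi_le^{\lambda(z-\xi)}/2\lambda$ and the conjugate of this function. By b) and (6.6), $\tilde\ell_\lambda(\psi)$ is constant. By (6.5) it is $O(|\lambda|^K|e^{\lambda(z_0-\xi)}|)$ at infinity. Since $\xi\ne z_0$, it is zero.

Now let $\psi\in\mathcal F_\lambda$. Repeat the proof of Lemma 5.5 with a cut-off whose gradient is supported in $r_0<|z|<2r_0$. It shows that on $V_l\cap\{|z|>2r_0\}$
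$$\psi=e^{\lambda z}A(z)+e^{\bar\lambda\bar z}B(\bar z)+\int_{r_0<|\xi|<2r_0}\Gamma(\lambda(z-\xi))\,\varphi(\xi),$$
with a smooth form $\varphi$ and polynomials $A,B$ of degree at most $n$. By b), c) and (6.5), $\tilde\ell_\lambda(\chi_l\psi)=0$. By a) we then have
$$\ell_\lambda(\psi)=\tilde\ell_\lambda(\eta_s\psi),$$
where $\eta_s\in C_0^\infty(U_s)$ equals $1$ on $U_{s/2}$.

*Step 4: the order of the resulting local functional.* For any solution $v$ on $U_s$ put $\mathcal T(v)=\tilde\ell_\lambda(\eta_sv)$. By (6.6) and a), this depends on neither $\lambda$ nor the cut-off. By Step 3, $\mathcal T=\ell_\lambda$ on each $\mathcal F_\lambda$. Let $M(s)$ be the norm of $\mathcal T$ on bounded solutions in $U_s$. It is nonincreasing in $s$. By (6.5) and interior estimates, $M(s)\le Cs^{-K}$. We claim that $M$ is bounded.

We need special solutions. Let $y\in\mathcal O_n$, and let $\psi_0$ be $e^{\lambda h}y$ or its conjugate. For large $|\lambda|$, Theorem 1 allows us to solve $\mu=e^{-\lambda h}\psi_0+G_\lambda(q\mu)$ by iteration. This gives $\psi\in\mathcal F_\lambda$ with
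$$\sup_X|e^{-\lambda h}(\psi-\psi_0)|\le C\rho(\lambda)\to0.\tag{6.7}$$
The values of $y$ on $h^{-1}(z_0)$ can be prescribed arbitrarily. Indeed, the functions vanishing there form the subspace $(h-z_0)\mathcal O_{n-1}$, which has codimension $d$.

Suppose that $M$ is unbounded. Because of the polynomial bound, there are $s_j\to0$ with $M(s_j/2)\le2^{K+1}M(s_j)$. Choose solutions $v_j$ on $U_{s_j}$ with $|v_j|\le1$ and $|\mathcal T(v_j)|\ge M(s_j)/2$. In the variable $\zeta=(h-z_0)/s_j$ the potential tends to $0$ in $L^p$. So a subsequence of $v_j$ converges locally uniformly to a harmonic function $v$ on $d$ copies of the unit disc.

Put $\varepsilon=2^{-K-4}$. On the discs $|\zeta|\le1/2$, approximate $v$ within $\varepsilon$ by a finite sum of functions $y(x)e^{\kappa\zeta}$ and conjugates of such functions. Here $\kappa\ne0$, $y\in\mathcal O_n$, and $x\in h^{-1}(z_0)$ labels the disc.

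Apply (6.7) with $\lambda=\kappa/s_j$, and multiply by $e^{-\lambda z_0}$ or by its conjugate. Each term of the sum becomes the uniform limit, on these discs, of elements $\psi\in\mathcal F_{\kappa/s_j}$ with $|\psi|_{\kappa/s_j}$ bounded. By (6.4), $\mathcal T$ is bounded on these elements. Hence for large $j$
$$\tfrac12M(s_j)\le|\mathcal T(v_j)|\le C+2\varepsilon M(s_j/2)\le C+\tfrac14M(s_j).$$
This contradicts $M(s_j)\to\infty$, and the claim follows.

Letting $s\to0$, we obtain $|\mathcal T(v)|\le C\max_{h^{-1}(z_0)}|v|$. Therefore $\ell=\sum c_x\ell^x$ with constants $c_x$.

*Step 5: normalization.* Let $\psi$ be the solution (6.7) with $\psi_0=e^{\lambda h}y$. By (1.4),
$$J\psi=(\lambda y_{l,k},0)+o(|\lambda|).$$
Since $J\psi\in\mathcal B_\lambda$, it follows that $\|t_y(\lambda)-J\psi\|_\lambda\to0$. By (6.2) and (6.7), the limit in (6.3) for $\ell=\sum c_x\ell^x$ equals $\sum c_xy(x)$. As the values $y(x)$ are arbitrary, these limits determine the $c_x$. ∎

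*Proof of Theorem 2:* Lemma 5.3 and Propositions 5 and 6 give i) and ii). By analyticity, the data on an open set determine $\mathcal B_\lambda$ for all $\lambda\ne0$. The problem (6.1)–(6.3) involves only $\mathcal B$, $V$ and $h$. Its solutions give $\psi(x)=\ell^x(J\psi)$ on all regular fibres, and by continuity everywhere. So $\mathcal B$ determines the spaces $\mathcal F_\lambda$. By (6.7) with $y=1$, for large $|\lambda|$ they contain a function without zeros in $X$. For this function $q=\bar\partial\partial\psi/\psi$ in $X$. ∎

## §7. The order of the data must depend on the potential

The following example uses the double Moutard transformation, which I.Taimanov and S.Tsarev [TT] applied to the Faddeev functions of rational potentials.

**Proposition 7.** *Let $V=\mathbb C$ and $h=z$. For every $n\geq1$ there are two different smooth complex potentials with compact support which have the same scattering data of order $n$ at all $\lambda\ne0$.*

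*Proof:* Take a nonzero function $W\le0$ in $C_0^\infty(\mathbb R)$. For large $a$ the operator $-d^2/dt^2+aW$ has lowest eigenvalues $-\kappa_1^2<-\kappa_2^2<0$. The ratio $\kappa_2/\kappa_1$ is continuous in $a$. It tends to $0$ as $a$ decreases to the positive threshold at which the second eigenvalue appears. So it takes a rational value. After rescaling $t$ and $W$, we may suppose that $a=1$ and that $\kappa_1>\kappa_2\ge n+2$ are integers.

Let $f_1,f_2$ be the eigenfunctions. Then $v_j=f_j(\log|z|)e^{-i\kappa_j\arg z}$ are smooth solutions for the potential
$$q=q_0\,d\bar z\wedge dz,\qquad q_0=\frac{W(\log|z|)}{4|z|^2}.$$
Near infinity $v_j$ is a nonzero multiple of $z^{-\kappa_j}$.

Let $v_3=\psi\in\mathcal F_\lambda$, and let $\Omega_{jk}$ be primitives of the closed forms $v_jd^cv_k-v_kd^cv_j$. The function $\Omega=\Omega_{12}$ is bounded, nonconstant, and holomorphic near infinity. Choose its additive constant so that $\operatorname{Re}\Omega\ge1$. Then
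$$\tilde q=q-2\bar\partial\partial\log\Omega$$
is smooth and has compact support. It differs from $q$, because the bounded nonconstant function $\log\Omega$ is not harmonic.

Put $\mathbf v=(v_1,v_2,v_3)$, $\mathbf w=(\Omega_{23},\Omega_{31},\Omega_{12})$ and $F=\mathbf w\cdot\mathbf v$. Then
$$\mathbf w_z=-i\,\mathbf v\times\mathbf v_z,\qquad\mathbf w_{\bar z}=i\,\mathbf v\times\mathbf v_{\bar z},\qquad F_{z\bar z}-q_0F=i\det(\mathbf v,\mathbf v_{\bar z},\mathbf v_z).$$
Since $F_z=\mathbf w\cdot\mathbf v_z$ and $F_{\bar z}=\mathbf w\cdot\mathbf v_{\bar z}$, Cramer's rule gives
$$(F_{z\bar z}-q_0F)\mathbf w+F\mathbf w_{z\bar z}-F_z\mathbf w_{\bar z}-F_{\bar z}\mathbf w_z=0 .$$
The third component of this identity says that
$$\tilde\psi=F/\Omega=\psi+(v_1\Omega_{23}+v_2\Omega_{31})/\Omega$$
is a solution for $\tilde q$.

By Lemma 5.1 we may choose $\Omega_{j3}=-\Omega_{3j}=O(|e^{\lambda z}||z|^{n+1-\kappa_j})$ for $j=1,2$. Then $\tilde\psi-\psi=O(|e^{\lambda z}||z|^{-n-2})$, so $J\tilde\psi=J\psi$. Thus $\mathcal B_\lambda(q)\subset\mathcal B_\lambda(\tilde q)$.

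The same formula with $\psi=0$ and constant primitives shows that $v_1/\Omega$ and $v_2/\Omega$ are solutions for $\tilde q$. They have the same decay as $v_1,v_2$, and for this pair the corresponding primitive is $-1/\Omega$. The transformation built from them takes $\tilde q$ back to $q$, which gives the opposite inclusion. ∎
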